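\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\sO{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\newcommand\sF{{\mathcal F}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\mult}{mult}

\title{Curves with ample normal bundles, multiplicities and volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This note gives a short and elementary proof of the following theorem of Peternell \cite[Theorem 1.4]{Pe12}.

\begin{theorem}\label{main}
Suppose that a smooth curve $C$ in a projective manifold $X$ has ample normal bundle. Then every nef line bundle $L$ with $L\cdot C=0$ is numerically trivial.
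\end{theorem}

Peternell assumed in addition that some multiple of $L$ has a section. His proof uses the theorems of Umemura and Schneider on the convexity of $X\setminus C$, the finiteness theorem of Andreotti--Grauert, and the vanishing theorems of Siu and Kodaira.

The extra assumption was removed by Ottem \cite{Ot16}, who also treats pseudo-effective divisors; see \cite{Lau18} for singular versions. In the nef case Ottem bounds $h^0(H+mL)$, for $H$ ample, by Serre duality and Fujita vanishing on $\bP(N_{C/X})$. He concludes by a second application of Fujita vanishing and induction on the dimension. Another proof, by Seshadri constants of curve classes, is due to Fulger \cite{Fu21}. It starts from the Fulton--Lazarsfeld positivity theorem and the duality of \cite{BDPP13}, and studies an auxiliary curve class on the blow-up of $X$ along $C$.

We work instead at a single point $p\in C$. Let $n=\dim X$ and choose $r\geq1$ such that $S^rN_{C/X}(-p)$ is globally generated. We show that
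\[
\mult_pD\leq r\,D\cdot C\quad(D\text{ effective}),\qquad\text{hence}\qquad
A^n\leq(r\,A\cdot C)^n\quad(A\text{ ample}),
\]
and then put $A=H+mL$. The whole proof consists of Proposition \ref{mult} and the first two proofs in Section 3. It needs no vanishing theorem, duality, blow-up or induction, only the textbook facts (1)--(3) of Section 2.

The closest earlier work is \cite{Fu21}. The idea of proving the theorem by bounding multiplicities is found there, and so is the passage from multiplicities to volumes (see also \cite{MX20}). The latter is the classical count used for the degrees of Fano manifolds \cite[V.2]{Ko96}. Lower bounds for intersection numbers by multiplicities under a positivity assumption on the normal bundle go back to \cite{FL82}, and the leading term of a divisor along $C$ is already used in \cite[Lemma 4.7]{Pe12}. Our contribution is to obtain the multiplicity bound directly from the definition of ampleness, which makes the other tools unnecessary.

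\vskip .2cm
The last two sections are not needed for Theorem \ref{main}. They deal with the other two theorems announced in the introduction of \cite{Pe12}. A volume bound again gives

\begin{theorem}\label{convex}
In a non-compact $(n-1)$-convex K\"ahler manifold of dimension $n$, no compact hypersurface has nef normal bundle. The hypersurface may be reducible and non-reduced.
\end{theorem}

In \cite[Theorem 1.5]{Pe12} this is stated without the K\"ahler assumption, but the argument is carried out inside a projective manifold. Some assumption is necessary: Example \ref{ex} is a $3$-convex fourfold containing a compact smooth hypersurface with trivial normal bundle. Finally we reprove \cite[Theorem 1.2]{Pe12}:

\begin{theorem}\label{alg}
Let $Z$ be a compact submanifold with ample normal bundle in a compact K\"ahler manifold $X$, with $0<\dim Z<\dim X$. Each of the following conditions forces $X$ to be projective.
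\begin{enumerate}
\item[(a)] $Z$ belongs to a covering family of cycles.
\item[(b)] $X$ is hyperk\"ahler and has a non-constant meromorphic function.
\item[(c)] $Z$ is covered by rational curves.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

Manifolds are complex and connected. We use the following standard facts; see \cite{Ha66} and \cite[Chapters 1 and 6]{La04}.

\vskip .2cm\noindent
(1) A vector bundle $N$ is ample if and only if, for each coherent sheaf $\sF$, the sheaf $S^rN\otimes\sF$ is globally generated for $r\gg0$.

\vskip .2cm\noindent
(2) An ample line bundle $A$ on a projective $n$-fold satisfies
\[
h^0(jA)=A^n\,j^n/n!+O(j^{n-1}).
\]

\noindent
(3) On a projective $n$-fold, the sum of an ample and a nef class is ample, and a product of $n$ nef classes is non-negative.

\vskip .2cm
In the proof of Theorem \ref{main} the normal bundle enters only through the next proposition.

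\begin{proposition}\label{mult}
Let $C$ be a smooth compact curve with ample normal bundle $N$ in a complex manifold $X$. Fix $p\in C$ and, by (1), an integer $r\geq1$ such that $S^rN(-p)$ is globally generated. Then every effective divisor $D$ on $X$ satisfies
\[
\mult_pD\leq r\,D\cdot C.
\]
\end{proposition}

\begin{proof}
Let $s$ be a section defining $D$. Let $\mu$ be its order at $p$ and $k\leq\mu$ its order along $C$ (possibly $k=0$). In coordinates $(z,w)$ centred at $p$ with $C=\{w=0\}$ we have
\[
s=\sum_{|\alpha|=k}a_\alpha(z)w^\alpha+O(|w|^{k+1}),\qquad\operatorname{ord}_0a_\alpha\geq\mu-k.
\]
The section $s^r$ has order exactly $kr$ along $C$. Since $\sI_C^{kr}/\sI_C^{kr+1}\simeq(S^{kr}N)^*$, its leading term is a non-zero map
\[
\sigma:S^{kr}N\longrightarrow\sO_X(rD)|_C.
\]
By the expansion above, $\sigma$ vanishes at $p$ to order at least $r(\mu-k)\geq\mu-k$.

The bundle $S^{kr}N(-kp)$ is a quotient of $(S^rN(-p))^{\otimes k}$, hence globally generated. So $S^{kr}N$ has a section $\tau$ of order at least $k$ at $p$ with $\sigma(\tau)\neq0$. Then $\sigma(\tau)$ is a non-zero section of a line bundle of degree $r\,D\cdot C$, and its order at $p$ is at least $(\mu-k)+k=\mu$.
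\end{proof}

\section{The cone of curves}

In this section $X$ is projective of dimension $n$, and $C$, $p$, $r$ are as in Proposition \ref{mult}.

\begin{theorem}\label{vol}
Every ample line bundle $A$ on $X$ satisfies $A^n\leq(r\,A\cdot C)^n$.
\end{theorem}

\begin{proof}
Put $d=r\,A\cdot C$. By Proposition \ref{mult}, a non-zero section of $jA$ has order at most $jd$ at $p$. So a section of $jA$ is determined by its Taylor polynomial of degree $jd$ at $p$, and
\[
h^0(jA)\leq\binom{jd+n}{n}=d^n\,j^n/n!+O(j^{n-1}).
\]
Now compare with (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an ample line bundle $H$. By (3) and Theorem \ref{vol}, for every $m\geq1$,
\[
m\,L\cdot H^{n-1}\leq(H+mL)^n\leq\bigl(r\,(H+mL)\cdot C\bigr)^n=(r\,H\cdot C)^n.
\]
Hence $L\cdot H^{n-1}=0$. Any irreducible curve $B\subset X$ is a component of a proper intersection of $n-1$ members of $|jH|$, for $j$ large. As $L$ is nef, $0\leq L\cdot B\leq j^{n-1}L\cdot H^{n-1}=0$.
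\end{proof}

We also recover Ottem's solution of \cite[Conjecture 1.3]{Pe12} for smooth curves.

\begin{corollary}
The class $[C]$ is an interior point of $\overline{NE}(X)$.
\end{corollary}

\begin{proof}
By homogeneity and continuity, Theorem \ref{vol} holds for ample real classes. So the preceding proof applies to nef real classes $L$. Thus $C$ is positive on every non-zero element of the nef cone, which is dual to $\overline{NE}(X)$.
\end{proof}

\begin{remark}
For a line in $\bP^n$ one can take $r=1$. Both Proposition \ref{mult} and Theorem \ref{vol} are then sharp.
\end{remark}

\section{Hypersurfaces in $(n-1)$-convex manifolds}

Let $(Z,\omega)$ be a non-compact $(n-1)$-convex K\"ahler manifold of dimension $n$. Thus there is a smooth exhaustion $\varphi$ such that $dd^c\varphi$ has at least two positive eigenvalues outside a compact set $K$. Here $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

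Let $Y\neq0$ be an effective divisor with compact support. Its normal bundle $\sO_Z(Y)|_Y$ is \emph{nef} if, for each $\varepsilon>0$, it has a metric whose local weights extend to smooth functions on open sets of $Z$ with $dd^c\geq-\varepsilon\omega$. For projective $Y$ this is the usual numerical notion. The local extensions can be glued by Richberg's method: add a small multiple of a cut-off function to each and take the regularized maximum (cp.\ \cite[Section 3]{DP04}). This gives a smooth metric on $\sO_Z(Y)$ near $Y$ with curvature $\geq-2\varepsilon\omega$.

Fix a regular value $c$ of $\varphi$ such that $\Omega=\{\varphi<c\}$ contains $K$ and $Y$. Every component of $\Omega$ has non-empty boundary. Since $Z$ need not carry a positive line bundle, we cannot count sections. We use instead the following case of the existence theorem for the Dirichlet problem, with the zero function as subsolution. Unlike the tools of Section 3, it is not elementary.

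\begin{theorem}[{\cite[Theorem 1.1]{GL10}}]\label{GL}
Let $(\overline\Omega,\eta)$ be a compact K\"ahler manifold of dimension $n\geq2$ with non-empty smooth boundary. There is $u\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$, such that $\eta+dd^cu>0$ and $(\eta+dd^cu)^n=\frac12\eta^n$ on $\overline\Omega$.
\end{theorem}

Here is the analogue of Theorem \ref{vol}.

\begin{proposition}\label{vol2}
There is a constant $M$ such that $\int_\Omega\eta^n\leq M$ for all K\"ahler forms $\eta$ on $\overline\Omega$ which equal $\omega$ near $\partial\Omega$.
\end{proposition}

\begin{proof}
Take $u$ from Theorem \ref{GL} on each component. At an interior minimum we would have $dd^cu\geq0$, contrary to the equation. So $u\geq0$, and near $\partial\Omega$ we can write $u=\lambda(c-\varphi)$ with $\lambda\geq0$ smooth. On the complex tangent spaces of $\partial\Omega$,
\[
0<\eta+dd^cu=\omega-\lambda\,dd^c\varphi.
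\]
These spaces are hyperplanes, so $dd^c\varphi$ has a positive eigenvalue on each of them. By compactness, $\lambda|_{\partial\Omega}$ is therefore bounded independently of $\eta$. Stokes' theorem gives
\begin{align*}
\frac12\int_\Omega\eta^n
&=\int_\Omega\bigl(\eta^n-(\eta+dd^cu)^n\bigr)
=-\int_{\partial\Omega}d^cu\wedge\sum_{j=0}^{n-1}\omega^{n-1-j}\wedge(\omega+dd^cu)^j\\
&=\int_{\partial\Omega}\lambda\,d^c\varphi\wedge\sum_{j=0}^{n-1}\omega^{n-1-j}\wedge(\omega-\lambda\,dd^c\varphi)^j.
\end{align*}
The derivatives of $\lambda$ drop out because $d\varphi$ restricts to zero on $\partial\Omega$ and $d^c\varphi\wedge d^c\varphi=0$. The last integral is bounded independently of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Suppose that $Y$ has nef normal bundle, and let $m\geq1$. Choose a neighbourhood $V\Subset\Omega$ of $Y$ and a metric $h$ on $\sO_Z(Y)$ near $\overline V$ with curvature $\geq-\omega/(2m)$. Put $\psi=-\log|s|_h^2$, where $s$ defines $Y$, and take $b>\max_{\partial V}\psi$. Let $\chi$ be a smooth convex function, constant on $(-\infty,b]$, with $\chi(t)=t$ for large $t$. Then $0\leq\chi'\leq1$, so on $V\setminus Y$
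\[
\theta:=dd^c\chi(\psi)\geq\chi'(\psi)\,dd^c\psi\geq-\omega/(2m).
\]
The form $\theta$ vanishes near $\partial V$ and equals the curvature of $h$ near $Y$. It thus extends to a smooth closed form with compact support in $\Omega$, and by the Poincar\'e--Lelong formula $\int_\Omega\theta\wedge\omega^{n-1}=\int_Y\omega^{n-1}>0$. Now $\eta=\omega+m\theta\geq\omega/2$ is a K\"ahler form with
\[
\int_\Omega\eta^n\geq2^{1-n}\int_\Omega\eta\wedge\omega^{n-1}\geq2^{1-n}\,m\int_Y\omega^{n-1}.
\]
For large $m$ this contradicts Proposition \ref{vol2}.
\end{proof}

The K\"ahler assumption cannot simply be dropped.

\begin{example}\label{ex}
Give $\bC^3$ the group law
\[
(a,b,c)\cdot(x,y,z)=(a+x,\ b+y,\ c+z+\bar bx).
\]
The subgroup $\Gamma=\bZ[i]^3$ is discrete and cocompact. Let $(a,b,c)\in\Gamma$ act on $\bC^3\times\bP^1$ by left multiplication together with
\[
t\longmapsto t+\bar a(b+y)-\bar c.
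\]
These maps are holomorphic and preserve $F=t+\bar z-\bar xy$; in particular they do define an action. The quotient is a compact fourfold. Let $Z$ be its open subset $\{F\neq0\}$, and let $Y=\{t=\infty\}\subset Z$. The form $d(1/t)$ is invariant along $t=\infty$, so $N_{Y/Z}$ is trivial.

The function $\varphi=|F|^{-2}$ is a smooth exhaustion of $Z$. At a point outside $Y$, consider the hyperplane of tangent vectors $v$ killed by $\partial\bar F=dz-\bar y\,dx$. It has linear coordinates $v_x$, $v_y$, $\partial F(v)$, and the Levi form of $\varphi$ restricts on it to
\[
|F|^{-4}\bigl(|\partial F(v)|^2+2\operatorname{Re}(\bar F\,v_y\bar v_x)\bigr).
\]
This has two positive eigenvalues. Hence $Z$ is $3$-convex.
\end{example}

\section{The algebraic dimension}

We now prove Theorem \ref{alg}. The submanifold $Z$ is projective, since $\det N_{Z/X}$ is ample. We need two general projectivity criteria. The first is Campana's algebraic coreduction, combined with Moishezon's theorem.

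\begin{theorem}[\cite{Ca81}]\label{Ca}
Let $X$ be a non-projective compact K\"ahler manifold. There is a proper holomorphic submersion $f$ from a dense Zariski open subset of $X$ onto a manifold of positive dimension, such that every connected compact curve in $X$ meeting a very general fibre of $f$ lies in that fibre.
\end{theorem}

A projective submanifold meeting a very general fibre then also lies in it.

\begin{theorem}[\cite{Hu99}]\label{Hu}
On a non-projective compact hyperk\"ahler (that is, irreducible symplectic) manifold, the Beauville form $q$ is negative semi-definite on the rational $(1,1)$-classes.
\end{theorem}

In case (a) we essentially follow \cite{Pe12}. In (b), Proposition \ref{mult} replaces the construction of a nef line bundle and the appeal to convexity. In (c), a direct deformation argument replaces the theorem that $Z$ dominates the rational quotient.

\begin{proof}[Proof of Theorem \ref{alg}]
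Suppose that $X$ is not projective, and let $f$ be as in Theorem \ref{Ca}.

\vskip .2cm\noindent
(a) Let $(Z_s)$ be the family, with irreducible parameter space and $Z_0=Z$. For $s$ near $0$ the cycle $Z_s$ is locally a graph over $Z$. So it is smooth, has ample normal bundle by openness of ampleness, and is projective. The graph of the family is irreducible and maps onto $X$. Hence one of these $Z_s$ meets a very general fibre $F$ of $f$, and lies in it. Then the trivial bundle $N_{F/X}|_{Z_s}$ is a non-zero quotient of the ample bundle $N_{Z_s/X}$, which is impossible.

\vskip .2cm\noindent
(b) Cut $Z$ by general very ample divisors down to a smooth curve $C$. The bundle $N_{C/X}$ is an extension of ample bundles, hence ample. A non-constant meromorphic function gives a pencil spanned by two divisors $D$, $D'$ without common component. Some member of the pencil meets $C$, so $D\cdot C>0$ by Proposition \ref{mult}.

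Let $\sigma$ be the symplectic form and $\dim X=2m$. Then $q(D)$ is a positive multiple of $\int_{D\cdot D'}(\sigma\wedge\bar\sigma)^{m-1}\geq0$. By Theorem \ref{Hu}, $q(D)=0$, and $D$ is orthogonal to all rational $(1,1)$-classes. As $q$ is non-degenerate, there is $v\in H^2(X,\bQ)$ with $q(a,v)=a\cdot C$ for all $a$. This class is orthogonal to $\sigma$ and $\bar\sigma$, hence of type $(1,1)$. So $D\cdot C=q(D,v)=0$, a contradiction.

\vskip .2cm\noindent
(c) Choose a non-constant map $g:\bP^1\to Z$ with $g^*T_Z$ globally generated \cite[IV.1.9]{Ko96}. Let $\sF\subset g^*T_X$ be the subsheaf of vector fields which are tangent to $Z$ at $0\in\bP^1$. The sequence
\[
0\to g^*T_Z\to\sF\to g^*N_{Z/X}(-1)\to0
\]
shows that $\sF$, and hence $g^*T_X$, is a sum of line bundles of non-negative degree. Therefore the space of maps $\bP^1\to X$ is smooth at $g$, and evaluation at $0$ is a submersion there. The maps sending $0$ into $Z$ thus form, near $g$, a manifold with tangent space $H^0(\sF)$. Since $\sF$ is globally generated, evaluation at $\infty$ is a submersion from this manifold to $X$ near $g$.

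So all points of some non-empty open set $U\subset X$ are joined to $Z$ by rational curves. Every very general fibre of $f$ meeting $U$ consequently meets $Z$, and then contains $Z$. But there are infinitely many such fibres, and they are disjoint.
\end{proof}

\end{document}
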